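\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[The mixed bound for the multilinear maximal function]
{An elementary proof of the sharp mixed bound for the multilinear maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the sharp mixed $A_p$--$A_\infty$ bound for the
multilinear maximal function, due to Dami\'an, Lerner and P\'erez. The $A_\infty$ condition is
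used to make H\"older's inequality gain a fixed factor between a cube of a sparse family and its
children, and one summation then gives the bound. No reverse H\"older inequality, Carleson
embedding theorem or maximal theorem is needed, and the constant is explicit.
\end{abstract}

\maketitle

\section{Introduction}

The weights $w$ for which the Hardy--Littlewood maximal operator $M$ is bounded on $L^p(w)$ were
identified by B. Muckenhoupt \cite{Mu}, and the optimal power of $[w]_{A_p}$ in the operator norm
was found by S. Buckley \cite{Bu}. Twenty years after Buckley's work, T. Hyt\"onen and C. P\'erez
\cite{HP} obtained the finer estimate
\begin{equation}\label{linear}
\|M\|_{L^p(w)}\le C_{n,p}\big([w]_{A_p}[\sigma]_{A_\infty}\big)^{1/p},\qquad \sigma=w^{1-p'},
\end{equation}
in which
$$
[\sigma]_{A_\infty}=\sup_Q\frac{1}{\sigma(Q)}\int_Q M(\sigma\chi_Q)
$$
is the constant of N. Fujii \cite{Fu} and J.M. Wilson \cite{Wi}. Other proofs of \eqref{linear}
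can be found in \cite{HPR,PR}.

This note is concerned with the multilinear form of \eqref{linear}. Throughout, cubes have sides
parallel to the axes, $\ell_Q$ is the side length of $Q$, and weights are locally integrable and
positive almost everywhere. We write $f(E)=\int_Ef$ and $f_Q=f(Q)/|Q|$. The multilinear maximal
function of \cite{LOPTT} is
$$
\Mm(\vec f\,)(x)=\sup_{Q\ni x}\prod_{i=1}^m|f_i|_Q,\qquad \vec f=(f_1,\dots,f_m).
$$
Let $\vec P=(p_1,\dots,p_m)$, where $1<p_i<\infty$, and let $\frac1p=\sum_i\frac1{p_i}$. To a
vector of weights $\vec w=(w_1,\dots,w_m)$ one associates $\sigma_i=w_i^{1-p_i'}$ and
$\nu_{\vec w}=\prod_iw_i^{p/p_i}$. The class $A_{\vec P}$ consists of those $\vec w$ for which
$$
[\vec w]_{A_{\vec P}}=\sup_Q\,(\nu_{\vec w})_Q\prod_{i=1}^m(\sigma_i)_Q^{p/p_i'}<\infty .
$$
The following is the first main result of W. Dami\'an, A.K. Lerner and C. P\'erez
\cite[Theorem 1.1]{DLP}, with the constant made explicit.

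\begin{theorem}\label{main}
Let $1<p_1,\dots,p_m<\infty$ and $\vec w\in A_{\vec P}$. Then
\begin{equation}\label{mixed}
\|\Mm(\vec f\,)\|_{L^p(\nu_{\vec w})}\le C\,[\vec w]_{A_{\vec P}}^{1/p}
\prod_{i=1}^m[\sigma_i]_{A_\infty}^{1/p_i}\prod_{i=1}^m\|f_i\|_{L^{p_i}(w_i)},
\end{equation}
where $C=2^{(n+1)/p}(4\cdot6^n)^m\prod_i(p_i-1)^{-1/p_i}$. In every dimension the exponents are
sharp: \eqref{mixed} fails, whatever the constant $C=C_{n,m,\vec P}$, if one or more of the
exponents $1/p,1/p_1,\dots,1/p_m$ is decreased.
\end{theorem}

The proof in \cite{DLP} passes to a sparse family of dyadic cubes, and then uses the sharp reverse
H\"older inequality of \cite{HP} together with the growth of $\|M\|_{L^r}$ as $r\to1$. A second
route goes back to \cite{HP} for $m=1$, and was followed by W. Chen and W. Dami\'an \cite{CD} for a
variant of \eqref{mixed} with a multilinear $A_\infty$ constant. It is the shortest route to
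\eqref{mixed} that we know of in the literature. After the same passage to a sparse family, it
has three steps:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item the $A_\infty$ condition gives a packing estimate for the family;
\item the Carleson embedding theorem, proved by comparing level sets, converts the packing estimate
into a bound by weighted dyadic maximal functions;
\item these are estimated by Doob's maximal theorem.
\end{enumerate}
P. Zorin-Kranich \cite{ZK} obtained more general results, again ending with weighted maximal
functions. The optimal bound in terms of $[\vec w]_{A_{\vec P}}$ alone is due to K. Li, K. Moen and
W. Sun \cite{LMS}. The best dyadic constant for that problem was recently found in \cite{GJOW}, by
combining a Bellman function with the embedding theorem of \cite{CD}.

We keep the standard passage to a sparse family, and replace (i)--(iii) by one application of
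H\"older's inequality. For this we use, in place of $\sigma(Q)$, the comparable quantity
$$
\tau(Q)=\sigma(Q)+\frac{1}{[\sigma]_{A_\infty}}\int_QM(\sigma\chi_Q).
$$
While $\sigma$ is additive, $\tau$ loses the fraction $1/(4[\sigma]_{A_\infty})$ of its value when a
cube of a sparse family is split into its children and the remaining set. H\"older's inequality for
this splitting therefore holds with a constant smaller than one. When we sum over the family, the
terms coming from the children are absorbed by the left-hand side; see Lemma \ref{key}. No
distribution function or weak type estimate appears, and the boundedness of $M$ on $L^p(\Rn)$ is
obtained as a special case rather than used.

The inequality in Lemma \ref{key} is known, since it follows from (i)--(iii); only its proof is at
issue here. The idea of enlarging the denominator comes from the Bellman function proof of the
Carleson embedding theorem by F. Nazarov, S. Treil and A. Volberg \cite{NTV}, where the Carleson sum
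below $Q$ is added to $\sigma(Q)$; see \cite{La} for exponents other than $2$. The integral
$\int_QM(\sigma\chi_Q)$ also plays a central part in the entropy bounds of Treil and Volberg
\cite{TV}. Adding this integral in place of a Carleson sum is what removes the packing estimate,
and sparseness is what turns the gain into a fixed factor.

Section 2 contains the two standard reductions, with their proofs. In Section 3 we prove
Lemma \ref{key} and Theorem \ref{main}. None of the results quoted above is used.

\section{Preliminaries}

\subsection{Dyadic grids}
Call a family of cubes \emph{nested} if any two of its members are either disjoint or contained one
in the other. We need the well known one-third trick (see, e.g., \cite{HP}) only for finitely many
cubes.

\begin{prop}\label{third}
For every finite family $\Gg$ of cubes there are $2^n$ finite nested families such that each
$Q\in\Gg$ is contained in a member $R$ of one of them with $\ell_R\le6\ell_Q$.
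\end{prop}

\begin{proof}
Fix $L>3\max_{Q\in\Gg}\ell_Q$. For each $t\in\{0,L/3\}^n$ the cubes $t+2^{-k}L(j+[0,1)^n)$, with
$k\ge0$ and $j\in\Z^n$, form a nested family. Given $Q\in\Gg$, choose $k\ge0$ so that $h=2^{-k}L$
satisfies $3\ell_Q<h\le6\ell_Q$. As $3$ does not divide $2^k$, the sets $h\Z$ and $L/3+h\Z$ are at
distance $h/3>\ell_Q$. Thus the projection of $\overline Q$ on each axis misses one of them.
Choosing the coordinates of $t$ accordingly, we find a cube $R\supset Q$ of side $h$ in the
corresponding family. Keep only these cubes $R$, one for each $Q$.
\end{proof}

\subsection{Sparse families}
Let $\Ss$ be a finite nested family. For $Q\in\Ss$, let $\ch(Q)$ be the set of \emph{children} of
$Q$, that is, of the maximal cubes of $\Ss$ strictly contained in $Q$, and let
$$
E_Q=Q\setminus\bigcup_{P\in\ch(Q)}P .
$$
The sets $E_Q$ are pairwise disjoint, and a cube is the child of at most one cube. We call $\Ss$
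\emph{sparse} if $|E_Q|\ge\frac12|Q|$ for all $Q\in\Ss$.

Given locally integrable $f_1,\dots,f_m\ge0$ and a finite family $\Ff$ of cubes, put
$$
a_Q=\prod_{i=1}^m(f_i)_Q,\qquad \Mm_{\Ff}(\vec f\,)=\max_{Q\in\Ff}a_Q\chi_Q .
$$
The next lemma is the usual selection of principal cubes; compare \cite[Lemma 2.2]{DLP}.

\begin{lemma}\label{select}
Every finite nested family $\Ff$ has a sparse subfamily $\Ss$ such that
$\Mm_{\Ff}(\vec f\,)\le2^m\Mm_{\Ss}(\vec f\,)$.
\end{lemma}

\begin{proof}
Go through $\Ff$ from the largest cubes to the smallest. Discard $P$ if it lies in a cube $Q$,
already kept, with $a_P\le2^ma_Q$; otherwise keep it. The family $\Ss$ of kept cubes satisfies the
stated inequality. If $Q\in\Ss$ has children, then $a_P>2^ma_Q$ for each child $P$, and in
particular no $f_i(Q)$ vanishes. By H\"older's inequality,
$$
2a_Q^{1/m}\sum_{P\in\ch(Q)}|P|\le\sum_{P\in\ch(Q)}\prod_{i=1}^mf_i(P)^{1/m}
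\le\prod_{i=1}^mf_i(Q)^{1/m}=a_Q^{1/m}|Q| .
$$
Hence $|E_Q|\ge\frac12|Q|$.
\end{proof}

\section{Proof of Theorem \ref{main}}

The $A_\infty$ condition enters only through the following lemma.

\begin{lemma}\label{key}
Let $1<q<\infty$, let $\sigma$ be a weight with $K=[\sigma]_{A_\infty}<\infty$, and let $\Ss$ be a
finite sparse family. Then, for every locally integrable $f\ge0$,
$$
\sum_{Q\in\Ss}\frac{f(Q)^q}{\sigma(Q)^{q-1}}\le\frac{2^{q+1}K}{q-1}\int_{\Rn}f^q\sigma^{1-q}.
$$
\end{lemma}

\begin{proof}
Set
$$
\tau(Q)=\sigma(Q)+\frac1K\int_QM(\sigma\chi_Q),\qquad \Phi(Q)=\frac{f(Q)^q}{\tau(Q)^{q-1}} .
$$
The definition of $K$ says that $\tau(Q)\le2\sigma(Q)$. Also $M(\sigma\chi_Q)\ge\sigma_Q$ on $Q$, so
that $K\ge1$.

Fix $Q\in\Ss$, and let $P$ run over its children. Since $M(\sigma\chi_Q)\ge M(\sigma\chi_P)$ and
$|E_Q|\ge\frac12|Q|$,
\begin{equation}\label{loss}
\tau(Q)-\sigma(E_Q)-\sum_P\tau(P)\ge\frac1K\int_{E_Q}M(\sigma\chi_Q)
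\ge\frac{\sigma(Q)}{2K}\ge\frac{\tau(Q)}{4K}.
\end{equation}
Now $f(Q)=\int_{E_Q}f+\sum_P\Phi(P)^{1/q}\tau(P)^{1/q'}$. Applying H\"older's inequality to the
integral and the sum together, we get
$$
f(Q)^q\le\Big(\int_{E_Q}f^q\sigma^{1-q}+\sum_P\Phi(P)\Big)
\Big(\sigma(E_Q)+\sum_P\tau(P)\Big)^{q-1}.
$$
By \eqref{loss}, the last factor is at most $\big((1-\frac1{4K})\tau(Q)\big)^{q-1}$. As
$(1-\frac1{4K})^{1-q}\ge1+\frac{q-1}{4K}$, it follows that
$$
\Big(1+\frac{q-1}{4K}\Big)\Phi(Q)\le\int_{E_Q}f^q\sigma^{1-q}+\sum_P\Phi(P).
$$
Sum over $Q\in\Ss$. The sets $E_Q$ are disjoint, and each cube occurs at most once as a child.
Subtracting the finite quantity $\sum_{Q\in\Ss}\Phi(Q)$ from both sides leaves
$$
\frac{q-1}{4K}\sum_{Q\in\Ss}\Phi(Q)\le\int_{\Rn}f^q\sigma^{1-q}.
$$
This proves the lemma, because $f(Q)^q\sigma(Q)^{1-q}\le2^{q-1}\Phi(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
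We may assume that the right-hand side of \eqref{mixed} is finite and that $f_i\ge0$. The $f_i$ are
then locally integrable, by H\"older's inequality. Since $\sum_ip/p_i=1$, for every cube $Q$ we have
\begin{align*}
a_Q^p\,\nu_{\vec w}(Q)
&=(\nu_{\vec w})_Q\prod_{i=1}^m(\sigma_i)_Q^{p/p_i'}\,
\prod_{i=1}^m\Big(\frac{f_i(Q)^{p_i}}{\sigma_i(Q)^{p_i-1}}\Big)^{p/p_i}\\
&\le[\vec w]_{A_{\vec P}}\prod_{i=1}^m\Big(\frac{f_i(Q)^{p_i}}{\sigma_i(Q)^{p_i-1}}\Big)^{p/p_i}.
\end{align*}
Let $\Ff$ be a finite nested family, and take $\Ss$ from Lemma \ref{select}. We use H\"older's
inequality with the exponents $p_i/p$, and then Lemma \ref{key}, noting that
$\sigma_i^{1-p_i}=w_i$:
\begin{align*}
\int_{\Rn}\Mm_{\Ff}(\vec f\,)^p\,\nu_{\vec w}
&\le2^{mp}\sum_{Q\in\Ss}a_Q^p\,\nu_{\vec w}(Q)\\
&\le2^{mp}[\vec w]_{A_{\vec P}}\prod_{i=1}^m
\Big(\sum_{Q\in\Ss}\frac{f_i(Q)^{p_i}}{\sigma_i(Q)^{p_i-1}}\Big)^{p/p_i}\\
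&\le2\cdot4^{mp}[\vec w]_{A_{\vec P}}\prod_{i=1}^m
\Big(\frac{[\sigma_i]_{A_\infty}}{p_i-1}\Big)^{p/p_i}\|f_i\|_{L^{p_i}(w_i)}^p .
\end{align*}
If $Q\subset R$ and $\ell_R\le6\ell_Q$, then $a_Q\le6^{nm}a_R$. So, by Proposition \ref{third}, the
same bound multiplied by $2^n6^{nmp}$ holds for an arbitrary finite family of cubes. The supremum
defining $\Mm(\vec f\,)$ may be taken over the countably many cubes with rational vertices, and
\eqref{mixed} follows by monotone convergence.

For the sharpness we use the power weights of \cite{DLP}, adapted to $\Rn$. Write
$|x|=\max_j|x_j|$. For $0<\varepsilon<1$ put $\sigma(x)=|x|^{\varepsilon-n}$ and
$B=n6^n/\varepsilon$. Integration in $|y|$ gives
\begin{equation}\label{power}
\sigma([-r,r]^n)=n2^nr^{\varepsilon}/\varepsilon\qquad(r>0).
\end{equation}
We claim that $M\sigma\le B\sigma$. Indeed, let $x\in Q$. If $\ell_Q\le|x|/2$, then
$\sigma\le2^n\sigma(x)$ on $Q$. Otherwise $Q\subset[-3\ell_Q,3\ell_Q]^n$, and \eqref{power} yields
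$\sigma_Q\le B(3\ell_Q)^{\varepsilon-n}\le B\sigma(x)$.

Take $w_i=\sigma^{1-p_i}$, so that $\sigma_i=\sigma$ and $\nu_{\vec w}=\sigma^{1-mp}$. Since
$\sum_ip/p_i'=mp-1>0$ and $\sigma\ge\sigma_Q/B$ on $Q$, we obtain
$$
[\vec w]_{A_{\vec P}}\le B^{mp-1},\qquad[\sigma_i]_{A_\infty}\le B .
$$
Let $Q_0=[-1,1]^n$ and $f_i=\sigma\chi_{Q_0}$. Then
$\prod_i\|f_i\|_{L^{p_i}(w_i)}=\sigma(Q_0)^{1/p}$. By \eqref{power} with $r=|x|$, we have
$\Mm(\vec f\,)\ge(n\sigma/\varepsilon)^m$ on $Q_0$, and hence
$$
\|\Mm(\vec f\,)\|_{L^p(\nu_{\vec w})}\ge(6^{-n}B)^m\sigma(Q_0)^{1/p}.
$$
Suppose that \eqref{mixed} holds with exponents $\alpha\le1/p$ and $\beta_i\le1/p_i$ in place of
$1/p$ and $1/p_i$. The constants $[\vec w]_{A_{\vec P}}$ and $[\sigma_i]_{A_\infty}$ are at least
$1$, so we may assume that $\alpha,\beta_i\ge0$. Letting $\varepsilon\to0$, we find that
$$
m\le(mp-1)\alpha+\sum_{i=1}^m\beta_i\le\frac{mp-1}{p}+\frac1p=m .
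$$
Therefore $\alpha=1/p$ and $\beta_i=1/p_i$ for all $i$.
\end{proof}

The relation between $\nu_{\vec w}$ and $\vec w$ played no role in the proof of \eqref{mixed}. The
estimate thus remains true when $\nu_{\vec w}$ is replaced by an arbitrary weight, both on the
left-hand side and in the definition of $[\vec w]_{A_{\vec P}}$.

\end{document}
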